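\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\fX}{\mathcal{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal radius and regularity estimates\\
for simple isolated eigenvalues\\ of linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
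Consider a simple isolated eigenvalue of a bounded operator, with spectral
projection of norm $\tau$ and reduced resolvent of norm $\gamma$. We determine
what these two numbers guarantee under perturbation. In Hilbert spaces the
eigenvalue stays simple, isolated and analytic for perturbations of norm less
than $1/(\gamma(2+\tau))$ if $\tau\ge\sqrt2$, and less than
$1/(2\gamma(1+\sqrt{1-\tau^{-2}}))$ if $\tau\le\sqrt2$. This radius is optimal
for every $\tau$. Below it we find the best bounds for the displacement and for
the condition number of the eigenvalue, and the worst blow-up rate of each
higher derivative.

In general Banach spaces we show that the radius $1/(\gamma(1+\sqrt\tau)^2)$,
which follows from Kato's work, is optimal for every $\tau$. Throughout that
ball we give the best bounds for the derivatives of all orders of the
eigenvalue, eigenvector, projection and reduced resolvent. For each $\tau$,
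one operator attains all of them.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $L_0$ be a bounded operator on a real or complex Banach space $\fX$, with a
simple isolated eigenvalue $\lambda_0$. Every operator $L$ close to $L_0$ has an
eigenvalue $\lambda_L$ close to $\lambda_0$, which depends analytically on $L$.
To use this in a non-asymptotic argument, one must know how large $L-L_0$ may be
and how large the derivatives of $\lambda$ may become. Following Kloeckner
\cite{Kl}, we speak of \emph{radius estimates} and \emph{regularity estimates},
and we express both through the norm $\tau_0$ of the spectral projection $P_0$
and the norm $\gamma_0$ of the reduced resolvent $S_0$.

Motivated by Markov chains and transfer operators, Kloeckner obtained the radius
$1/(6\tau_0\gamma_0)$ in any Banach space, with explicit bounds on the first
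three Fr\'echet derivatives of $\lambda$ \cite[Theorems 2.3 and 2.6]{Kl}.
Earlier quantitative results include \cite{Ro,Ba,LN,Na}. The closest to ours is
Kato's method of majorizing series \cite[\S II.3]{Ka}. Along a line $L_0+tM$ it
gives an algebraic majorant for the Taylor series of the eigenvalue at $t=0$,
and a radius which is in fact larger than Kloeckner's. We recall the latter
below.

For matrices with the Euclidean norm there is a separate tradition, due to
Stewart \cite{St}, Demmel \cite{De} and Karow and Kressner \cite{KK}, based on
the separation of diagonal blocks; see the survey \cite{Al}. The distance from a
given matrix to the defective ones is characterized through its pseudospectra in
\cite{AB,ABBO}. To our knowledge, these works do not identify the best estimates
in terms of $\tau_0$ and $\gamma_0$, outside classical cases such as that of a
normal operator.

The purpose of this article is to find those estimates. We obtain:
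\begin{enumerate}
\item in Hilbert spaces, the optimal radius, which is strictly larger than
Kato's for every $\tau_0$ and changes form at $\tau_0=\sqrt2$;
\item in Hilbert spaces, the optimal bounds on $\abs{\lambda_L-\lambda_0}$ and
$\norm{D\lambda_L}$, and the optimal blow-up exponent at every higher order;
\item in Banach spaces, the optimality of Kato's radius, and the optimal bounds
for all derivatives of the eigendata at all distances below it.
\end{enumerate}
The upper bounds in the third item come from Kato's method, carried out for
multilinear derivatives; the main point there is that they are all attained. The
first two items need a different argument, built on an indefinite quadratic form.
We do not find the best constants for derivatives of order two or more in
Hilbert spaces.

Here is the classical estimate from which we start.

\begin{theo*}[Kato]
The eigenvalue $\lambda_0$ continues to an analytic simple isolated eigenvalue on
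the ball $\gamma_0\norm{L-L_0}<(1+\sqrt{\tau_0})^{-2}$.
\end{theo*}

\begin{proof}
We may assume that the scalars are complex, $\lambda_0=0$ and $\gamma_0=1$
(Section \ref{sec:norm}). For $0<\abs\zeta<1$,
\begin{equation}\label{eq:laurent}
R_0(\zeta):=(L_0-\zeta)^{-1}=-\frac{P_0}{\zeta}+\sum_{j\ge0}\zeta^jS_0^{j+1}.
\end{equation}
Hence $\norm{R_0(\zeta)}\le f(\abs\zeta)$, where
\begin{equation}\label{eq:f}
f(\zeta)=\frac{\tau_0}{\zeta}+\frac1{1-\zeta}.
\end{equation}
The minimum of $f$ on $(0,1)$ is $(1+\sqrt{\tau_0})^2$, reached at
$z_B=\sqrt{\tau_0}/(1+\sqrt{\tau_0})$. The usual contour argument
(Lemma \ref{lemm:contour}) on the circle $\abs\zeta=z_B$ concludes.
\end{proof}

\paragraph*{Organization of the article.}
The results are stated in Section \ref{sec:main}, and Section \ref{sec:prer}
collects standard tools. The upper bounds are proved in
Section \ref{sec:banach} for Banach spaces and in Section \ref{sec:hilbert} for
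Hilbert spaces. Section \ref{sec:end} builds the extremal operators and completes
the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\paragraph*{Notation and convention.}
We assume $\dim\fX\ge2$ and keep the notation of \cite{Kl}. The argument of a map
defined on operators is written as an index, and the index $0$ stands for $L_0$.
A derivative $D^kF_L$ carries its norm as a $k$-linear map, and $D^0F=F$. The
line spanned by $x$ is $\langle x\rangle$.

An eigenvalue $\lambda_L$ of $L$, with eigenvector $u_L$, is \emph{simple
isolated} if $\langle u_L\rangle$ has a closed $L$-invariant complement $G_L$ on
which $L-\lambda_L$ is invertible. Then $P_L$ is the projection onto
$\langle u_L\rangle$ along $G_L$, and
\[\pi_L=\Id-P_L,\qquad S_L=(L-\lambda_L)_{|G_L}^{-1}\pi_L,\qquad
\tau_L=\norm{P_L},\qquad \gamma_L=\norm{S_L}.\]
We take $\norm{u_0}=1$ and write $P_0=\phi_0(\cdot)u_0$, so that
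$\norm{\phi_0}=\tau_0$. Perturbed eigenvectors are normalized by $\phi_0u_L=1$.

\begin{defi}
A ball centered at $L_0$ \emph{carries an ASIE} (analytic simple isolated
eigenvalue) if there is an analytic map $\lambda$ on it, equal to $\lambda_0$ at
$L_0$, such that $\lambda_L$ is a simple isolated eigenvalue of $L$ for every $L$
in the ball.
\end{defi}

Such a map is unique near $L_0$, hence unique. Throughout, we abbreviate
\[\tau=\tau_0,\qquad s=1/\tau,\qquad c=\sqrt{1-s^2},\qquad
r=\gamma_0\norm{L-L_0}.\]

\subsection{Radius estimates}

Set
\[r_B=\frac1{(1+\sqrt\tau)^2},\qquad
r_H=\begin{cases}
\dfrac1{2+2c}&\text{if }1\le\tau\le\sqrt2,\\[3mm]
\dfrac1{2+\tau}&\text{if }\tau\ge\sqrt2.
\end{cases}\]

\begin{theo}\label{theo:radius}
If $\fX$ is a Hilbert space, the ball $B(L_0,r_H/\gamma_0)$ carries an ASIE.

This radius and Kato's are optimal for all prescribed $\tau_0\ge1$ and
$\gamma_0>0$, over either field:
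\begin{enumerate}
\item every Hilbert space of dimension at least $3$ has an operator $L_0$ with
these invariants such that no ball of radius larger than $r_H/\gamma_0$ carries
an ASIE;
\item the space $\ell^1$ has an operator $L_0$ with these invariants such that no
ball of radius larger than $r_B/\gamma_0$ carries an ASIE.
\end{enumerate}
\end{theo}

\begin{rema}
For every $\tau$ we have $1/(6\tau)<r_B<r_H$. At $\tau=1$ the three values are
$1/6$, $1/4$ and $1/2$. The last one is classical when $L_0$ is normal
\cite[\S II.3]{Ka}. As $\tau\to\infty$, both optimal radii are asymptotic to six
times that of \cite{Kl}.
\end{rema}

\begin{rema}
Demmel's radius for matrices is $\sep/(2\tau(1+c))$, see \cite{De,Al}. Here
$1/\sep$ is the norm of the compression of $S_0$ to $u_0^\perp$, so that
$1/\gamma_0\le\sep\le\tau/\gamma_0$. In terms of $\tau$ and $\gamma_0$ alone this
gives $1/(2\tau(1+c)\gamma_0)$, about a quarter of $r_H/\gamma_0$ for large
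$\tau$. When $\tau\le\sqrt2$, our radius is at least Demmel's for every single
matrix. For larger $\tau$, knowing $\sep$ can give more for particular matrices.
\end{rema}

\subsection{Regularity estimates in Banach spaces}

For $0\le r<r_B$ define
\begin{gather*}
\Delta(r)=1-2(\tau+1)r+(\tau-1)^2r^2
=\big(1-(\sqrt\tau+1)^2r\big)\big(1-(\sqrt\tau-1)^2r\big),\\
\Lambda(r)=\frac{1+(\tau-1)r-\sqrt{\Delta(r)}}2,\qquad
\eta=\frac{\Lambda}{\tau(1-\Lambda)},\qquad
g=\frac{\Lambda'-\tau+1}{\sqrt\Delta}.
\end{gather*}

\begin{theo}\label{theo:banach}
Let $(F,\Phi)$ be any of the four pairs
\[\big(\gamma_0(\lambda-\lambda_0),\Lambda\big),\qquad (u-u_0,\eta),\qquad
(P,\Lambda'),\qquad (S/\gamma_0,g).\]
Then $F$ is analytic on $B(L_0,r_B/\gamma_0)$. For every $L$ in this ball and
every $k\ge0$,
\begin{gather}
\norm{D^kF_L}\le\gamma_0^k\,\Phi^{(k)}(r),\label{eq:deriv}\\
\Big\lVert F_L-\sum_{j<k}\frac1{j!}D^jF_0(L-L_0,\dots,L-L_0)\Big\rVert
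\le\Phi(r)-\sum_{j<k}\frac{\Phi^{(j)}(0)}{j!}r^j.\label{eq:taylor}
\end{gather}
For all $\tau_0\ge1$ and $\gamma_0>0$ there are operators $L_0$ and $M$ on
$\ell^1$, with $L_0$ having these invariants and $\norm M=1$, such that
\eqref{eq:deriv} and \eqref{eq:taylor} are equalities at $L=L_0+tM$, for all four
pairs, all $k$ and all $t\in[0,r_B/\gamma_0)$.
\end{theo}

\begin{rema}
The optimal form of \cite[Theorem 2.6]{Kl} is therefore
\begin{align*}
\norm{D\lambda_L}=\tau_L&\le\frac{\tau-1}2
 +\frac{\tau+1-(\tau-1)^2r}{2\sqrt{\Delta(r)}},\\
\norm{D^2\lambda_L},\ \norm{DP_L},\ \norm{D\pi_L}
 &\le\frac{2\tau\gamma_0}{\Delta(r)^{3/2}},\\
\norm{D^3\lambda_L}
 &\le\frac{6\tau\gamma_0^2\big(\tau+1-(\tau-1)^2r\big)}{\Delta(r)^{5/2}}.
\end{align*}
We also get $\gamma_L\le\gamma_0g(r)$. By Lagrange inversion in
$\Lambda=r(\tau+\Lambda/(1-\Lambda))$, the best bound at $L_0$ for $k\ge2$ is a
Narayana polynomial:
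\[\frac{\norm{D^k\lambda_0}}{k!}\le\gamma_0^{k-1}
\sum_{j=1}^{k-1}\frac1k\binom kj\binom{k-2}{j-1}\tau^j.\]
\end{rema}

\subsection{Regularity estimates in Hilbert spaces}

For $0\le r\le r_H$ define
\[h(r)=\frac{\tau-\sqrt{\tau^2(1-4r)+4r^2}}2,\qquad
N=\tau+\min\big(1,\sqrt{\tau^2-1}\big).\]
The optimal bound at order one is the value of a maximization problem in two real
variables. For $a,b\ge0$ let $\nu(a,b)=1+2ac+a^2+b^2$, and let $\mu(a,b)$ be the
largest eigenvalue of
\[\begin{pmatrix}s^2+(a+c)^2&\tau b(a+c)\\ \tau b(a+c)&1+\tau^2b^2\end{pmatrix}.\]
For $0\le r<r_H$ set
\begin{gather*}
\Omega_r=\big\{(a,b)\in[0,\infty)^2\ :\ a^2+\tau b^2<1,\quad
a^2+b^2\le r^2\mu(a,b)\nu(a,b)\big\},\\
T(r)=\sup_{(a,b)\in\Omega_r}\frac{\tau\,\nu(a,b)}{1-a^2-\tau b^2}.
\end{gather*}

\begin{theo}\label{theo:hilbert}
Let $\fX$ be a Hilbert space and $r=\gamma_0\norm{L-L_0}<r_H$. Then
\begin{gather}
\abs{\lambda_L-\lambda_0}\le h(r)/\gamma_0,\label{eq:H0}\\
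\norm{D\lambda_L}=\tau_L\le T(r)
\le\inf_{r<t\le r_H}\frac{h(t)}{\sqrt{t^2-r^2}}
\le\frac{N}{\sqrt{1-(r/r_H)^2}},\label{eq:H1}
\end{gather}
and for all $k\ge1$, with $C_k=\sqrt2\,(k-\frac12)^{k-1/2}$,
\begin{equation}\label{eq:Hk}
\norm{D^k\lambda_L},\ \norm{D^{k-1}P_L}\le
C_kN\Big(\frac{\gamma_0}{r_H}\Big)^{k-1}\Big(1-\frac r{r_H}\Big)^{1/2-k}.
\end{equation}
Fix a Hilbert space of dimension at least $3$, and the values $\tau_0$ and
$\gamma_0$. For each $r<r_H$, the bound \eqref{eq:H0} is attained, and $T(r)$ is
the supremum of $\tau_L$ over all pairs $(L_0,L)$ with
$\gamma_0\norm{L-L_0}\le r$. For each $k$, the exponent $1/2-k$ in \eqref{eq:Hk}
cannot be increased.
\end{theo}

\begin{rema}
When $\tau=1$ we have $h(r)=r$ and $T(r)=(1-4r^2)^{-1/2}$, so the last bound in
\eqref{eq:H1} is itself optimal. For general $\tau$ we have no closed form for
$T$, and we make no claim of optimality for the constants in \eqref{eq:Hk}.
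\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prerequisites}\label{sec:prer}

\subsection{Normalization and complexification}\label{sec:norm}

The substitution $L\mapsto\gamma_0(L-\lambda_0)$ preserves $P$ and $u$, turns
$\lambda$ into $\gamma_0(\lambda-\lambda_0)$ and turns $S$ into $S/\gamma_0$. So
from now on
\[\lambda_0=0,\qquad\gamma_0=1,\qquad L=L_0+M,\qquad r=\norm M.\]

We prove the upper bounds over $\mathbb C$. A real Banach space is complexified
with the norm $\norm{x+iy}=\sup_\theta\norm{x\cos\theta+y\sin\theta}$, and a real
Hilbert space with its Hermitian product. In both cases real operators keep their
norm. For real $L$, the eigenvalue $\lambda_L$ will be the only spectral point in
a disc centered at $0$. It is therefore real, as are $u_L$, $P_L$ and $S_L$, and
the real statements follow by restriction. Our extremal operators will be real
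matrices, which serve for both fields.

\subsection{Contour integrals}

Write $R_L(\zeta)=(L-\zeta)^{-1}$. The following lemma is standard, see
\cite[\S\S III.6, VII.1]{Ka}.

\begin{lemm}\label{lemm:contour}
Let $0<z<1$ and $t>0$, and assume $\norm{R_0(\zeta)}\le1/t$ for $\abs\zeta=z$.
Then $B(L_0,t)$ carries an ASIE, and $P$ and $S$ are analytic on it. For $L$ in
this ball, $\abs{\lambda_L}<z$ and $\lambda_L$ is the only spectral point of $L$
in the disc $\abs\zeta\le z$. The map $R_L(\zeta)+P_L/(\zeta-\lambda_L)$ is
holomorphic in that disc, with value $S_L$ at $\lambda_L$.
\end{lemm}

\begin{proof}
The series
\begin{equation}\label{eq:neumann}
R_L(\zeta)=\sum_{n\ge0}\big(-R_0(\zeta)M\big)^nR_0(\zeta)
\end{equation}
converges uniformly on the circle when $\norm M<t$. So the Riesz projection
$P_L=-\frac1{2\pi i}\oint R_L(\zeta)\,d\zeta$ is analytic on the ball. It has
rank one at $L_0$ by \eqref{eq:laurent}, hence everywhere. The Riesz
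decomposition gives the assertions on the spectrum and on $R_L$. Locally
$\lambda_L=\psi LP_Lx/\psi P_Lx$ for a suitable form $\psi$ and vector $x$, and
$S_L=\frac1{2\pi i}\oint R_L(\zeta)(\zeta-\lambda_L)^{-1}d\zeta$. Both are
analytic.
\end{proof}

We also use the classical identity $\norm{D\lambda_L}=\tau_L$, proved for
instance in \cite[Proposition 5.1]{Kl}.

\subsection{Majorants}\label{sec:majorants}

Let $F$ be a Banach-valued map, analytic near $L_0$, and let $\Phi$ be a power
series with non-negative coefficients. We write $F\ll\Phi$ if
$\norm{D^nF_0}\le\Phi^{(n)}(0)$ for all $n$. Symmetrizing a multilinear map does
not increase its norm. So to bound $\norm{D^nF_0}/n!$ we may use any $n$-linear
map whose diagonal is the term of degree $n$ of $F$. In particular, $\ll$ is
compatible with sums and products, degree by degree.

If $F\ll\Phi$ and $\Phi$ converges on $[0,\rho)$, the Taylor series of $F$
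converges on $B(L_0,\rho)$. It equals $F$ if $F$ is analytic on that ball.
Differentiating or truncating it term by term gives \eqref{eq:deriv} and
\eqref{eq:taylor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Majorizing the eigendata in a Banach space}\label{sec:banach}

Let $f$ be as in \eqref{eq:f}. For $0<r<r_B$, the equation $rf(\zeta)=1$ reads
\begin{equation}\label{eq:quadratic}
\zeta^2-(1+(\tau-1)r)\zeta+\tau r=0.
\end{equation}
Its roots are $\Lambda$ and $\Lambda_+=\Lambda+\sqrt\Delta$, and
$0<\Lambda<z_B<\Lambda_+<1$. Differentiating \eqref{eq:quadratic} gives
$\Lambda'\sqrt\Delta=\tau-(\tau-1)\Lambda$. This yields the partial fraction
decomposition
\begin{equation}\label{eq:partial}
\frac{f(\zeta)}{1-rf(\zeta)}
=\frac{\tau-(\tau-1)\zeta}{(\zeta-\Lambda)(\Lambda_+-\zeta)}
=\frac{\Lambda'}{\zeta-\Lambda}+\frac{\Lambda'-\tau+1}{\Lambda_+-\zeta}.
\end{equation}

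\begin{prop}\label{prop:majorants}
The functions $\Lambda,\eta,\Lambda',g$ are given on $[0,r_B)$ by power series
with non-negative coefficients, and
\[\lambda\ll\Lambda,\qquad u-u_0\ll\eta,\qquad P\ll\Lambda',\qquad S\ll g.\]
\end{prop}

\begin{proof}
Near $L_0$, the vector $u_L=P_Lu_0/\phi_0P_Lu_0$ is analytic in $L$. Put
$v_L=u_L-u_0\in G_0$. Applying $\phi_0$ and $S_0$ to $Lu_L=\lambda_Lu_L$ gives
\[\lambda_L=\phi_0M(u_0+v_L),\qquad v_L=-S_0M(u_0+v_L)+\lambda_LS_0v_L.\]
The equation $rf(\Lambda)=1$ and the definition of $\eta$ give
\[\Lambda=\tau r(1+\eta),\qquad\eta=r(1+\eta)+\Lambda\eta.\]
The four unknowns have no constant term. So in both systems, the terms of degree
$n$ on the right only involve terms of $\lambda,v$ or $\Lambda,\eta$ of degree
less than $n$. By induction, $\Lambda$ and $\eta$ have non-negative coefficients,
$\lambda\ll\Lambda$ and $v\ll\eta$. The series of $\Lambda$ converges for
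$\abs r<r_B$ because $\Delta$ has no zero there. So does that of $\eta$, because
$\abs{\Lambda(r)}\le\Lambda(\abs r)<1$.

Let $A_j(L)$ be the coefficient of $\zeta^j$ in the Laurent series of $R_L$ on the
circle $\abs\zeta=z_B$. Let $\alpha_j(r)$ be the corresponding coefficient of
$f/(1-rf)=\sum_nr^nf^{n+1}$; it is a series in $r$ with non-negative coefficients
that converges on $[0,r_B)$. By \eqref{eq:laurent}, each Laurent coefficient of
$R_0$ has norm at most the corresponding coefficient of $f$. Expanding
\eqref{eq:neumann}, we get $A_j\ll\alpha_j$. Moreover, \eqref{eq:partial} gives
\[\alpha_{-1}=\Lambda',\qquad
\alpha_j=(\Lambda'-\tau+1)\Lambda_+^{-j-1}\quad(j\ge0).\]
By Lemma \ref{lemm:contour}, $P_L=-A_{-1}(L)$ and
$S_L=\sum_{j\ge0}A_j(L)\lambda_L^j$. In the last sum, only the indices $j\le n$
contribute to the term of degree $n$. Hence $P\ll\Lambda'$ and
\[S\ll\sum_{j\ge0}\alpha_j\Lambda^j
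=\frac{\Lambda'-\tau+1}{\Lambda_+-\Lambda}=g.\]
All coefficients being non-negative, this also shows that the series of $g$
converges on $[0,r_B)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Building estimates from an indefinite form}\label{sec:hilbert}

In this section $\fX$ is a Hilbert space. We use the reflection that exchanges
the eigenvectors of $L_0$ and of its adjoint. Indefinite forms are a known source
of sharp perturbation bounds when the operator is self-adjoint for the form, see
e.g.\ \cite{AMS}. Here neither $L_0$ nor $M$ is assumed to be compatible with it.

\subsection{The form}\label{sec:form}

Write $u=u_0$, and let $\tilde u$ be the unit vector orthogonal to $G_0$ with
$\ip u{\tilde u}=s$. Thus $\phi_0=\tau\ip\cdot{\tilde u}$. Define
\[v=\frac{u+\tilde u}{\norm{u+\tilde u}},\qquad J=2\ip\cdot vv-\Id,\qquad
q(x)=\ip{Jx}x.\]
Then $J$ is a self-adjoint involution and $Ju=\tilde u$. The adjoint $L_0^*$ has
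the same invariants as $L_0$, with $u$ and $\tilde u$ exchanged, so it has the
same $J$.

If $\tau>1$, let $e=(u-s\tilde u)/c$. If $\tau=1$, let $e$ be any unit vector
orthogonal to $u$. In both cases $e$ is a unit vector of $G_0$ with $\ip eu=c$,
and $G_0=\langle e\rangle\oplus E$, where $E=\{u,e\}^\perp$. Moreover
\begin{equation}\label{eq:J}
Ju=\tau u-\tau ce,\qquad Je=\tau cu-\tau e,\qquad J=-\Id\text{ on }E.
\end{equation}
Let $Q$ be the orthogonal projection onto $u^\perp$. For $x=x_0u+x_1e+x'$ with
$x'\in E$, we have
\begin{equation}\label{eq:coord}
\begin{aligned}
\norm x^2&=\abs{x_0}^2+\abs{x_1}^2+2c\re(x_0\overline{x_1})+\norm{x'}^2,&
\norm{\pi_0x}^2&=\abs{x_1}^2+\norm{x'}^2,\\
q(x)&=s\abs{x_0}^2-s\abs{x_1}^2-\norm{x'}^2,&
\norm{Qx}^2&=s^2\abs{x_1}^2+\norm{x'}^2.
\end{aligned}
\end{equation}
Since $\pi_0=S_0L_0=S_0QL_0$ and $\norm{S_0}=1$, every $y\in\fX$ satisfies
\begin{equation}\label{eq:hyp}
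L_0y\in G_0\qquad\text{and}\qquad\norm{\pi_0y}\le\norm{QL_0y}.
\end{equation}

\subsection{Three inequalities}

Let $p_t(z)=z^2-\tau z+\tau^2t-t^2$, so that $h(t)$ is the smaller root of $p_t$.

\begin{defi}
A pair $(t,z)$ is \emph{admissible} if $0<t<z$, $t+z\le1$ and $p_t(z)\le0$.
\end{defi}

\begin{lemm}\label{lemm:adm}
We have $h(r_H)=\tau/2$ if $\tau\le\sqrt2$, and $h(r_H)=1-r_H$ if
$\tau\ge\sqrt2$. In both cases $h(r_H)=Nr_H$. If $0<t<r_H$, then $(t,z)$ is
admissible for all $z>h(t)$ close enough to $h(t)$.
\end{lemm}

\begin{proof}
The discriminant of $p_t$ is $\tau^2(1-2(1+c)t)(1-2(1-c)t)$. It decreases from
$\tau^2$ to $0$ on $[0,1/(2+2c)]$. This interval contains $r_H$, because
$2c\le\tau$ is equivalent to $(\tau^2-2)^2\ge0$. So $h$ is increasing on
$[0,r_H]$, and $h(t)$ is a simple root when $t<r_H$. Also $h(t)\ge t$, since
$p_t(t)=\tau(\tau-1)t\ge0$ and $t\le\tau/2$.

If $\tau\le\sqrt2$, the discriminant vanishes at $r_H$ and $h(r_H)=\tau/2$. The
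inequality $h(r_H)+r_H\le1$ then reads $\tau-1\le c(2-\tau)$. It is trivial for
$\tau=1$, and otherwise it reduces to $\tau^2\le2$ after squaring. If
$\tau\ge\sqrt2$, the identity $p_t(1-t)=(\tau-1)((\tau+2)t-1)$ shows that $1-r_H$
is a root of $p_{r_H}$. It is the smaller one because
$(\tau+1)/(\tau+2)\le\tau/2$. In both cases $h(r_H)=Nr_H$, and $h(t)+t<1$ for
$t<r_H$. The last assertion follows.
\end{proof}

\begin{lemm}\label{lemm:three}
Let $(t,z)$ be admissible, $w\in G_0$ and $y\in\fX$. Then
\begin{align}
\norm{\pi_0y}^2&\ge t\norm y^2-zq(y),\label{eq:I}\\
\norm{w-y}^2&\ge t\norm{Qw}^2+\frac tz\,q(y).\label{eq:II}
\end{align}
If moreover $\norm y=1$ and $q(y)\ge0$, then
\begin{equation}\label{eq:III}
\dist(w,\langle y\rangle)^2\ge\big(t+zq(y)\big)\norm{Qw}^2.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq:coord}, the difference of the two sides of \eqref{eq:I} is
\[(zs-t)\abs{y_0}^2+(1-zs-t)\abs{y_1}^2-2tc\re(y_0\overline{y_1})
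+(1-z-t)\norm{y'}^2.\]
The last term is non-negative. The Hermitian form in $(y_0,y_1)$ has trace
$1-2t>0$ and determinant $-s^2p_t(z)\ge0$. This proves \eqref{eq:I}.

Let $B=zJ+t\Id$ and $\beta(x)=\ip{Bx}x$. Admissibility gives
$zs-t\ge s^2(z^2-t^2)$ and $z-t\ge z^2-t^2$. Since $w_0=0$,
\begin{equation}\label{eq:beta}
-\beta(w)=(zs-t)\abs{w_1}^2+(z-t)\norm{w'}^2\ge(z^2-t^2)\norm{Qw}^2.
\end{equation}
The operator $\Id-\frac tzJ$ is positive definite, with inverse
$z(z\Id+tJ)/(z^2-t^2)$. Minimizing over $y$, we obtain
\[\norm{w-y}^2-\frac tz\,q(y)\ge\norm w^2-\frac{z^2\norm w^2+ztq(w)}{z^2-t^2}
=\frac{-t\beta(w)}{z^2-t^2}.\]
With \eqref{eq:beta}, this gives \eqref{eq:II}.

For \eqref{eq:III} we may assume $w\ne0$. Then $\beta(w)<0<\beta(y)$, so $w$ and
$y$ span a plane. The compression of $B$ to this plane has its eigenvalues in
$[t-z,t+z]$, hence its determinant is at least $-(z^2-t^2)$. The Gram determinant
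of $(y,w)$ is $\dist(w,\langle y\rangle)^2$. Therefore
\[\beta(y)\beta(w)\ge\beta(y)\beta(w)-\abs{\ip{By}w}^2
\ge-(z^2-t^2)\dist(w,\langle y\rangle)^2.\]
We conclude by \eqref{eq:beta}, as $\beta(y)=t+zq(y)$.
\end{proof}

\subsection{Location of the eigenvalue and of the eigenvector}

\begin{prop}\label{prop:core}
Let $(t,z)$ be admissible.
\begin{enumerate}
\item We have $\norm{R_0(\zeta)}\le1/t$ for $\abs\zeta=z$.
\item Let $\norm{L-L_0}\le r<t$, and let $y$ be a unit eigenvector of $L$ with
eigenvalue $\zeta$. Then $\zeta=\lambda_L$ if and only if $q(y)>0$, and in that
case $q(y)\ge\sqrt{t^2-r^2}/z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in\fX$, $\zeta\in\mathbb C$ and $w=L_0y$. Apply \eqref{eq:II} to $w$ and
$\zeta y$, then \eqref{eq:hyp}, then \eqref{eq:I}:
\begin{equation}\label{eq:key}
\norm{(L_0-\zeta)y}^2\ge t\norm{\pi_0y}^2+\frac tz\abs\zeta^2q(y)
\ge t^2\norm y^2+\frac tz\big(\abs\zeta^2-z^2\big)q(y).
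\end{equation}
When $\abs\zeta=z$, the operator $L_0-\zeta$ is invertible because $z<1$, and the
first item follows. In particular Lemma \ref{lemm:contour} applies.

In the second item $\norm{(L_0-\zeta)y}\le r<t$, so \eqref{eq:key} forces
$(z^2-\abs\zeta^2)q(y)>0$. Thus $q(y)>0$ if and only if $\abs\zeta<z$, that is,
if and only if $\zeta=\lambda_L$. In that case \eqref{eq:III}, \eqref{eq:hyp} and
\eqref{eq:I} give
\[r^2\ge\dist(w,\langle y\rangle)^2\ge\big(t+zq(y)\big)\norm{\pi_0y}^2
\ge t^2-z^2q(y)^2.\qedhere\]
\end{proof}

One more computation will give the exact bound on $\tau_L$.

\begin{lemm}\label{lemm:mu}
Let $y=u+y_1e+y'$ with $y'\in E$, and put $a=\abs{y_1}$ and $b=\norm{y'}$. Let
$\Pi=\Id-\phi_0(\cdot)y$ be the projection onto $G_0$ along $y$. Then
\[q(y)=s(1-a^2-\tau b^2),\qquad\norm y^2\le\nu(a,b),\qquad
\norm{Q\Pi}^2\le\mu(a,b).\]
Both inequalities are equalities if $y_1\ge0$ and $E\ne\{0\}$.
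\end{lemm}

\begin{proof}
Only the last bound is not contained in \eqref{eq:coord}. The unit vector
$\hat e=Qe/s$ satisfies $\tilde u=su-c\hat e$. Let
$\xi=\xi_1\hat e+\xi'\in u^\perp$ with $\xi'\in E$, and put
$\sigma=\tau\ip\xi y=\overline{y_1}\xi_1+\tau\ip{\xi'}{y'}$. Then
$\Pi^*\xi=\xi-\sigma\tilde u$, so
\[\norm{\Pi^*\xi}^2=s^2\abs\sigma^2+\abs{\xi_1+c\sigma}^2+\norm{\xi'}^2
=s^2\abs{\xi_1}^2+\norm{\xi'}^2+\abs{\sigma+c\xi_1}^2.\]
Now $\abs{\sigma+c\xi_1}\le(a+c)\abs{\xi_1}+\tau b\norm{\xi'}$, with equality if
$y_1\ge0$, $\xi_1\ge0$ and $\xi'$ is aligned with $y'$. Maximizing over unit
$\xi$ gives the result.
\end{proof}

\begin{prop}\label{prop:T}
If $\norm{L-L_0}\le r<r_H$, then $\tau_L\le T(r)$.
\end{prop}

\begin{proof}
Choose an admissible pair with $t>r$, and let $y$ be an eigenvector for
$\lambda_L$. By Proposition \ref{prop:core} we have $q(y)>0$, so we can normalize
$y$ as in Lemma \ref{lemm:mu}, and then $a^2+\tau b^2<1$. Applying $\Pi$ to
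$L_0y=\lambda_Ly-My$ gives $L_0y=-\Pi My$. By \eqref{eq:hyp},
\[a^2+b^2\le\norm{Q\Pi My}^2\le r^2\mu(a,b)\nu(a,b).\]
Thus $(a,b)\in\Omega_r$, and $q(y)\ge\kappa\norm y^2$ with $\kappa=1/T(r)$. The
same holds for an eigenvector $\tilde y$ of $L^*$ for $\overline{\lambda_L}$,
since $L_0^*$ has the same form $q$.

Rescale $y$ and $\tilde y$ to unit length. Then $\abs{\ip yv}^2$ and
$\abs{\ip{\tilde y}v}^2$ are at least $(1+\kappa)/2$. Splitting both vectors along
$\langle v\rangle\oplus v^\perp$, we get
\[\frac1{\tau_L}=\abs{\ip y{\tilde y}}\ge\frac{1+\kappa}2-\frac{1-\kappa}2
=\kappa.\qedhere\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{End of the proofs of the main results}\label{sec:end}

\subsection{Banach spaces}

\begin{proof}[Proof of Theorem \ref{theo:banach} and of item 2 of
Theorem \ref{theo:radius}]
By Kato's theorem and Lemma \ref{lemm:contour}, the maps $\lambda$, $P$ and $S$
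are analytic on $B(L_0,r_B)$. By Proposition \ref{prop:majorants} the Taylor
series of $u$ converges on this ball, and the relations $Lu_L=\lambda_Lu_L$ and
$\phi_0u_L=1$ extend to it by analyticity. The inequalities \eqref{eq:deriv} and
\eqref{eq:taylor} now follow from Proposition \ref{prop:majorants} and
Section \ref{sec:majorants}.

For the equality case, label the canonical basis of $\ell^1$ as $u_0$ and
$(e_n)_{n\in\mathbb Z}$. Define
\[\phi_0u_0=1,\qquad\phi_0e_0=-\tau,\qquad\phi_0e_n=0\quad(n\ne0).\]
Then $P_0=\phi_0(\cdot)u_0$ has norm $\tau$. The vectors $v_0=e_0+\tau u_0$ and
$v_n=e_n$ for $n\ne0$ form a basis of $G_0=\ker\phi_0$, equivalent to the basis
of $\ell^1$. Set
\[L_0u_0=0,\qquad L_0v_0=(1+\tau)v_{-1},\qquad L_0v_n=v_{n-1}\quad(n\ne0).\]
This operator is bounded, and it is invertible on $G_0$. Its reduced resolvent is
given by
\[S_0u_0=0,\qquad S_0e_{-1}=\frac{e_0+\tau u_0}{1+\tau},\qquad
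S_0e_n=e_{n+1}\quad(n\ne-1),\]
so $\gamma_0=1$.

Let $\psi$ be the form equal to $1$ on each canonical basis vector, and let
$M=-\psi(\cdot)e_0$. Both have norm $1$. Put $L_t=L_0+tM$ for $0\le t<r_B$. By
\eqref{eq:laurent},
\[R_0(\zeta)e_0=\frac\tau\zeta u_0+\sum_{j\ge0}\zeta^je_{j+1},\qquad
\text{so}\qquad\psi R_0(\zeta)e_0=f(\zeta).\]
Then \eqref{eq:neumann} gives $\psi R_{L_t}(\zeta)e_0=f(\zeta)/(1-tf(\zeta))$ on
the circle $\abs\zeta=z_B$. Both sides are meromorphic in the disc it bounds.
Comparing \eqref{eq:partial} with Lemma \ref{lemm:contour}, we find
\[\lambda_{L_t}=\Lambda(t),\qquad-\psi P_{L_t}e_0=\Lambda'(t),\qquad
\psi S_{L_t}e_0=g(t).\]
For $t>0$ the eigenvector is proportional to $R_0(\Lambda(t))e_0$. Hence
$u_{L_t}=u_0+\frac1\tau\sum_{j\ge1}\Lambda(t)^je_j$ and
$\psi(u_{L_t}-u_0)=\eta(t)$.

In each of the four cases, a linear form of norm at most $1$ thus sends $F_{L_t}$
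to $\Phi(t)$ for all $t$. Differentiating in $t$, or subtracting Taylor
polynomials, shows that \eqref{eq:deriv} and \eqref{eq:taylor} are equalities.
Finally $\Lambda''=2\tau\Delta^{-3/2}$ tends to infinity at $r_B$, so $\lambda$
has no analytic extension to a larger ball.
\end{proof}

\subsection{Hilbert spaces}

Our examples live in a Euclidean space with a basis $(u,e,e')$ of unit vectors,
where $\ip ue=c$ and $e'$ is orthogonal to $u$ and $e$. We put
$G_0=\operatorname{span}(e,e')$. This determines $P_0$, of norm $\tau$, and all
the objects of Section \ref{sec:form}. To pass to a larger Hilbert space, one adds
an orthogonal summand on which $L_0$ and $L$ are the identity. This changes none
of the quantities considered.

\begin{lemm}\label{lemm:realize}
Let $r<r_H$ and $(a,b)\in\Omega_r$. There are operators $L_0$ and $L$ on this
space such that $\lambda_0=0$, $\tau_0=\tau$, $\gamma_0=1$, $\norm{L-L_0}\le r$,
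the vector $y=u+ae+be'$ is an eigenvector for $\lambda_L$, and
\[\tau_L=\frac{\norm y^2}{q(y)}=\frac{\tau\,\nu(a,b)}{1-a^2-\tau b^2}.\]
\end{lemm}

\begin{proof}
Choose $x$ in a direction where $Q\Pi$ attains its norm, scaled so that
$w=\Pi x\in G_0$ satisfies $\norm{Qw}=\norm{\pi_0y}$. By Lemma \ref{lemm:mu},
\[\norm x^2=(a^2+b^2)/\mu(a,b)\le r^2\norm y^2.\]

Two vectors of equal length in a Euclidean space are exchanged by a symmetric
orthogonal map. Since $JG_0=u^\perp$, there is such a map $U$ of $u^\perp$ with
$UQw=J\pi_0y$. The operator $S_0=JUQ$ has norm $1$, kernel $\langle u\rangle$ and
range $G_0$. It is therefore the reduced resolvent at $0$ of
$L_0=(S_0+P_0)^{-1}-P_0$. From $S_0w=\pi_0y$ we get $L_0y=w$. The operators
$JS_0=UQ$ and $JP_0=\tau\ip\cdot{\tilde u}\tilde u$ are symmetric, hence so is
$JL_0$.

In the same way, choose $M$ such that $JM$ is $\norm x/\norm y$ times a symmetric
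orthogonal map and $JMy=-Jx$. Then $\norm M\le r$, and $L=L_0+M$ satisfies
$Ly=w-x=-\phi_0(x)y$. As $q(y)>0$, this eigenvalue is $\lambda_L$ by
Proposition \ref{prop:core}. Since $JL$ is symmetric, $Jy$ is the corresponding
eigenvector of $L^*$, and $\tau_L=\norm y^2/\ip{Jy}y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hilbert} and of the rest of
Theorem \ref{theo:radius}]
\emph{Upper bounds.} Lemma \ref{lemm:adm}, Proposition \ref{prop:core} and
Lemma \ref{lemm:contour} show that $B(L_0,t)$ carries an ASIE for every $t<r_H$,
with $\abs{\lambda_L}\le h(t)$. By uniqueness, $B(L_0,r_H)$ carries an ASIE.
Letting $t$ decrease to $r$ gives \eqref{eq:H0}.

By Proposition \ref{prop:T} and Lemma \ref{lemm:realize}, $T(r)$ is the supremum
of $\tau_L$. Proposition \ref{prop:core}, applied to the operators of
Lemma \ref{lemm:realize}, gives $T(r)\le z/\sqrt{t^2-r^2}$ for every admissible
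pair with $t>r$. Letting $z$ decrease to $h(t)$ gives
$T(r)\le h(t)/\sqrt{t^2-r^2}$ for $r<t<r_H$, and by continuity for $t=r_H$. Since
$h(r_H)=Nr_H$, this proves \eqref{eq:H1}.

In particular, both maps $F=D\lambda$ and $F=P$ satisfy
$\norm{F_L}\le N(1-r/r_H)^{-1/2}$, which is \eqref{eq:Hk} for $k=1$. Let
$j=k-1\ge1$ and let $M_1,\dots,M_j$ have norm $1$. Then $D^jF_L(M_1,\dots,M_j)$ is
the coefficient of $\zeta_1\cdots\zeta_j$ in $F_{L+\sum\zeta_iM_i}$. On the
polydisc $\abs{\zeta_i}\le(r_H-r)/(j+\frac12)$, this map is bounded by
$N\sqrt{2j+1}\,(1-r/r_H)^{-1/2}$. Cauchy's inequality gives \eqref{eq:Hk}.

\medskip
\emph{Optimality of \eqref{eq:H0}.} From now on let
\[L_0u=0,\qquad L_0e=\tau e,\qquad L_0e'=e'.\]
By \eqref{eq:coord} we have $\norm{S_0x}=\norm{Qx}$, so $\gamma_0=1$. By
\eqref{eq:J}, in the basis $(u,e,e')$,
\begin{equation}\label{eq:matrix}
L_0+tJ=\begin{pmatrix}t\tau&t\tau c&0\\-t\tau c&\tau-t\tau&0\\0&0&1-t\end{pmatrix}.
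\end{equation}
The upper block has characteristic polynomial $p_t$. Hence
$\lambda_{L_0+tJ}=h(t)$ for $0\le t<r_H$, while $\norm J=1$.

\medskip
\emph{Optimality of the radius and of the exponents.} Put $z_*=h(r_H)$ and
$y=u+ae+be'$, where
\[a=\begin{cases}1&\text{if }\tau\le\sqrt2,\\ s/c&\text{if }\tau>\sqrt2,\end{cases}
\qquad b=\sqrt{s(1-a^2)}.\]
Then $q(y)=0$. Using \eqref{eq:matrix} and the values of $z_*$ from
Lemma \ref{lemm:adm}, one checks row by row that $(L_0+r_HJ)y=z_*y$. In other
words,
\begin{equation}\label{eq:crit}
Jy=(z_*-L_0)y/r_H,\qquad R_0(z_*)Jy=-y/r_H.
\end{equation}
Let $M=\ip\cdot yJy/\norm y^2$, which has norm $1$. For $0<\zeta<1$ define
$f_H(\zeta)=-\ip{R_0(\zeta)Jy}y/\norm y^2$. By \eqref{eq:crit},
\[f_H(\zeta)=\frac1{r_H\norm y^2}\left(\frac{z_*(1+ac)}\zeta
+\frac{(\tau-z_*)a(a+c)}{\tau-\zeta}+\frac{(1-z_*)b^2}{1-\zeta}\right).\]
So $f_H''>0$ on $(0,1)$, $f_H(\zeta)\to\infty$ as $\zeta\to0$, and
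$f_H(z_*)=1/r_H$. The eigenvectors $u,e,e'$ are orthogonal for the form
$\ip{J\cdot}\cdot$, so $JL_0$ is symmetric and $R_0(\zeta)^*=JR_0(\zeta)J$.
Therefore
\[f_H'(\zeta)=-\frac{\ip{R_0(\zeta)^2Jy}y}{\norm y^2}
=-\frac{q(R_0(\zeta)Jy)}{\norm y^2},\]
which vanishes at $z_*$ by \eqref{eq:crit}.

For $0<t<r_H$, the equation $tf_H(\zeta)=1$ thus has a unique solution $\zeta(t)$
in $(0,z_*)$. It is analytic in $t$ and tends to $0$ with $t$. Since
\[(L_0+tM-\zeta)R_0(\zeta)Jy=(1-tf_H(\zeta))Jy,\]
it is an eigenvalue of $L_0+tM$. Hence $\zeta(t)=\lambda_{L_0+tM}$ for small $t$,
and by analyticity for all $t<r_H$.

The minimum of $f_H$ at $z_*$ is non-degenerate. So for $t$ near $r_H$ we have
$\zeta(t)=z_*-\omega(\sqrt{r_H-t})$, where $\omega$ is analytic near $0$,
$\omega(0)=0$ and $\omega'(0)>0$. It follows that for each $k\ge1$ there is
$c_k>0$ with
\[\zeta^{(k)}(t)\sim c_k(r_H-t)^{1/2-k}\qquad\text{as }t\uparrow r_H.\]
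Thus $\lambda$ has no analytic extension to a larger ball. Finally,
$\abs{\zeta^{(k)}(t)}$ is a lower bound for $\norm{D^k\lambda_{L_0+tM}}$. It is
also one for $\norm{D^{k-1}P_{L_0+tM}}$, because
$\zeta'(t)=\ip{P_{L_0+tM}Jy}y/\norm y^2$. So the exponent in \eqref{eq:Hk} is
optimal.
\end{proof}

\end{document}
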